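# Uniqueness, stability and symmetry breaking of the obstacle-induced skyrmion-like state in a spin-orbit coupled spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ferromagnetic spin-1 condensate with Rashba spin-orbit coupling, polarized by a perpendicular Zeeman field and pierced by a circular obstacle. We prove that the skyrmion-like state with windings $(-2,-1,0)$, previously seen in simulations, is the unique ground state in two regimes. In the first, the field dominates the spin-orbit coupling and the obstacle is tall and of any radius. In the second, the field is anywhere above the polarization threshold and the obstacle is narrow or weak. The state continues to a stable steady flow when the obstacle moves, and for weak obstacles the stable range approaches the Landau velocity. Near the threshold the picture can fail: for strong coupling and a narrow obstacle of any height, the skyrmion-like state is a saddle point and the ground state breaks a symmetry spontaneously.

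## I. INTRODUCTION

Synthetic spin-orbit (SO) coupling [1] allows a Bose-Einstein condensate (BEC) to carry vortices and spin textures in equilibrium without rotation [2,3]. A perpendicular Zeeman field (ZF) competes with Rashba coupling and fully polarizes a spin-1 condensate above a threshold [4]. At such a threshold the dispersion is quartic [5]. Equilibrium edge currents have also been predicted in condensates with Rashba coupling and a ZF [6].

Obstacles probe this competition. Kato, Zhang and Saito simulated an obstacle moving through a two-component SO coupled BEC [7]. Zhu, Pan and An [8] treated spin 1 in a ZF. Above the threshold they found numerically that a static obstacle binds a skyrmion-like state, which survives slow motion. They identified it as the ground state by imaginary-time evolution. To our knowledge neither claim has been proved. Existence of ground states is known for trapped SO coupled condensates [9,10]. Ferromagnetic ground states have been classified without SO coupling [11], where the spin is constant in space. Steady flows past obstacles have been constructed for scalar condensates [12,13].

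Here we prove both claims of Ref. [8] on unbounded parameter regions, together with uniqueness and an energy inequality valid for perturbations of any size. We also show that the ground-state claim is false in part of the polarized phase. The uniqueness proof builds on the energy splitting of Lassoued and Mironescu [14] and on the stream-function argument of Aftalion, Jerrard and Royo-Letelier [15], both devised for scalar fields. We add a treatment of spin exchange and a harmonic extension across the obstacle, which makes the estimates independent of its radius and height.

Section II defines the model. Section III treats in turn the uniform state, the static obstacle, the moving obstacle and the threshold. Section IV is a summary, and the Appendix contains the estimates.

## II. MODEL

We use the dimensionless model of Ref. [8], with SO strength $\kappa>0$, a ZF of strength $p$ along $z$, and spin exchange $-\frac12\le\gamma\le0$. Put $g=1+\gamma$ and $\lambda=-\gamma$, so that $0\le\lambda\le g$ and $g+\lambda=1$. The obstacle potential is $V=V_0>0$ for $r<R$ and zero elsewhere.

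We order the components as $\Psi=(\Psi_0,\Psi_1,\Psi_2)$, corresponding to $m_F=-1,0,1$. We write $e=(1,0,0)$, $\Psi_\perp=(\Psi_1,\Psi_2)$, $j=F_z+1=\mathrm{diag}(0,1,2)$, $\mathbf k=-i\nabla$ and $k_-=k_x-ik_y$. The projector on component $i$ is $P_i$, and $\|\cdot\|$ is the $L^2(\mathbb R^2)$ norm.

The spin density obeys $|\Psi^\dagger\mathbf F\Psi|^2=n_\Psi^2-|A_\Psi|^2$, where $n_\Psi=|\Psi|^2$, $A_\Psi=A(\Psi,\Psi)$ and
$$A(\Psi,\chi)=\Psi_1\chi_1-\Psi_0\chi_2-\Psi_2\chi_0 .$$
At chemical potential $g-p$, the energy relative to the uniform state $e$ is
$$E[\Psi]=h[\Psi]+\int\Big[Vn_\Psi+\frac g2(n_\Psi-1)^2+\frac\lambda2|A_\Psi|^2\Big],\tag{1}$$
$$h[\Psi]=\int\Big[\tfrac12|\nabla\Psi|^2+\sqrt2\kappa\,\mathrm{Re}(\bar\Psi_1k_-\Psi_0+\bar\Psi_2k_-\Psi_1)+p\Psi^\dagger j\Psi\Big].$$
The form $h$ belongs to the operator $k^2/2+\kappa\mathbf k\cdot\mathbf F+pj$. A state has finite energy if $\nabla\Psi$, $\Psi_\perp$, $n_\Psi-1$ and $A_\Psi$ lie in $L^2$. A ground state minimizes $E$ among all such states.

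Since $\|k_-\psi\|=\|\nabla\psi\|$, completing squares gives
$$\begin{aligned}h[\Psi]={}&\tfrac12\|k_-\Psi_0+\sqrt2\kappa\Psi_1\|^2+\tfrac12\|k_-\Psi_1+\sqrt2\kappa\Psi_2\|^2+\tfrac12\|\nabla\Psi_2\|^2\\&+(p-\kappa^2)\|\Psi_1\|^2+(2p-\kappa^2)\|\Psi_2\|^2 .\end{aligned}\tag{2}$$
In the polarized phase $p>\kappa^2$ this controls $\|\nabla\Psi\|^2+\|\Psi_\perp\|^2$. Every term of (1) is then nonnegative and weakly lower semicontinuous, so a ground state exists.

We call a state *skyrmion-like* if, up to a constant phase,
$$\Psi=\big(f_0(r),\ if_1(r)e^{-i\theta},\ -f_2(r)e^{-2i\theta}\big),\qquad f_i\ \text{real}.\tag{4}$$
The components $m_F=1,0,-1$ then have windings $-2,-1,0$, as in Ref. [8]. With $W=V+g(n_\Psi-1)$ and $\alpha=f_1^2-2f_0f_2$, the stationary Gross-Pitaevskii (GP) equations for $f_1$ and $f_2$ are
$$pf_1=\tfrac12\Big(f_1'+\frac{f_1}r\Big)'+\frac\kappa{\sqrt2}\Big(f_0'-f_2'-\frac{2f_2}r\Big)-(W+\lambda\alpha)f_1,\tag{5}$$
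$$2pf_2=\tfrac12\Big(f_2''+\frac{f_2'}r-\frac{4f_2}{r^2}\Big)+\frac\kappa{\sqrt2}\Big(f_1'-\frac{f_1}r\Big)-Wf_2+\lambda\alpha f_0 .\tag{6}$$

## III. RESULTS

### A: Bogoliubov excitations of the uniform state

Without the obstacle, the quadratic part of $E[e+\xi]$ is
$$Q[\xi]=\langle\xi,M\xi\rangle+2g\|\mathrm{Re}\,\xi_0\|^2,\qquad M(\mathbf q)=z+\kappa\mathbf q\cdot\mathbf F+pj+2\lambda P_2,$$
where $z=q^2/2$. Put $m=z+2p+2\lambda$ and $Y=z+p-\kappa^2z/m$. Direct multiplication shows that $M\zeta=\epsilon e$, with
$$\zeta=\Big(1,\ -\frac{\kappa q_-}{\sqrt2Y},\ \frac{\kappa^2q_-^2}{2Ym}\Big),\qquad\epsilon=z\Big(1-\frac{\kappa^2}Y\Big).\tag{7}$$

The Landau velocity $v_L=\inf\omega_{\mathbf q}/q$ is the largest number for which
$$Q[\xi]\ge v_L|\langle\xi,\mathbf k\xi\rangle|\quad\text{for all }\xi.\tag{8}$$
Long waves polarized along $\zeta$ behave as in a scalar gas of inverse mass $1-\kappa^2/p$. Hence
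$$v_L\le c_s=\sqrt{g(1-\kappa^2/p)} .\tag{9}$$

For all $p\ge\kappa^2$, including the threshold, Eq. (2) gives $M+2gP_0\ge c(1+q^2)$. Suppose $e+\delta$ is a solution of the form (4) with $\delta\in H^1$. Then $(M+2gP_0)\delta=o(1)\delta$ at infinity. By the standard Agmon weighted estimate, $\delta$ and $\nabla\delta$ decay exponentially.

### B: The skyrmion-like ground state

Let $R_1=R+\frac14$ and $\|\chi\|_*^2=\|\chi\|_{H^1}^2+p\|\chi_\perp\|^2$.

**Theorem 1.** *Let $p>\kappa^2$, and fix any $p_0,R_0>0$. There are positive constants $\varepsilon_1(p_0)$ and $\varepsilon_2(\kappa,p,R_0)$ with the following property. Assume either*

*(a) $p\ge p_0$, $\kappa^2\le\varepsilon_1p$ and $V_0\ge2$, with $R$ arbitrary; or*

*(b) $R\le R_0$ and $\min(R,V_0)\le\varepsilon_2$.*

*Then the ground state $\Phi$ is unique up to a constant phase. It has the form (4), and none of the $f_i$ vanishes identically.*

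*Moreover, write any finite-energy state as $\Psi=w\Phi+\chi$, where $w=\Psi_0/f_0$ for $r\ge R_1$ and $w$ is extended harmonically to $r<R_1$. Then*
$$E[\Psi]-E[\Phi]\ge c\big(\|\nabla w\|^2+\|\chi\|_*^2\big)+\frac g2\|n_\Psi-n_\Phi\|^2 .\tag{10}$$
*In case (a), $c>0$ depends only on $p_0$.*

No symmetry or smallness of $\Psi$ is assumed, so the competitors may contain any number of vortices. Equation (10) also gives nonlinear stability under any energy-conserving evolution.

*Proof.* Part 2 of the Appendix constructs a solution $\Phi$ of the form (4), with $\Phi-e\in H^1$ and $f_0\ge c>0$ for $r\ge R_1$. By exponential decay, $\nabla w\in L^2$ and $\chi\in H^1$, and the integrations by parts below have no boundary terms. Note that $\chi_0=0$ for $r\ge R_1$.

Let $W=V+g(n_\Phi-1)$ and $h_W[\Psi]=h[\Psi]+\int Wn_\Psi$. In terms of the associated sesquilinear form, the GP equation reads
$$h_W(\xi,\Phi)=-\lambda\int A_\Phi\overline{A(\Phi,\xi)} .\tag{11}$$
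In particular $h_W[\Phi]=-\lambda\|A_\Phi\|^2$. Expanding the density term of (1) therefore gives
$$\begin{aligned}E[\Psi]-E[\Phi]-\frac g2\|n_\Psi-n_\Phi\|^2&=h_W[\Psi]+\frac\lambda2\big(\|A_\Psi\|^2+\|A_\Phi\|^2\big)\\&\ge h_W[\Psi]+\lambda\int|A_\Phi||A_\Psi| .\end{aligned}\tag{12}$$

Now take $\xi=|w|^2\Phi+2\bar w\chi$. The product rule gives
$$h_W[\Psi]=\mathrm{Re}\,h_W(\xi,\Phi)+K_\Phi[w,\chi]+\lambda\int|A_\Phi||\chi|^2,\tag{13}$$
where
$$\begin{aligned}K_\Phi={}&h_W[\chi]+\int\Big[\tfrac12n_\Phi|\nabla w|^2+\mathbf J\cdot\mathrm{Im}(\bar w\nabla w)-\lambda|A_\Phi||\chi|^2\Big]\\&+\mathrm{Re}\int\nabla w\cdot\big(\nabla\chi^\dagger\,\Phi-\chi^\dagger\nabla\Phi-2i\kappa\chi^\dagger\mathbf F\Phi\big).\end{aligned}\tag{14}$$
Here $\mathbf J=\mathrm{Im}\,\Phi^\dagger\nabla\Phi+\kappa\Phi^\dagger(F_x,F_y)\Phi$ is the mass current.

For the spin-exchange term we use $A_\Psi=w^2A_\Phi+2wA(\Phi,\chi)+A_\chi$ and $|A_\chi|\le|\chi|^2$. Insert the local phase $\bar w/w$, taken as $1$ where $w=0$:
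$$|A_\Phi||A_\Psi|\ge\mathrm{Re}\Big(\frac{\bar w}w\bar A_\Phi A_\Psi\Big)\ge\mathrm{Re}\big(\bar A_\Phi A(\Phi,\xi)\big)-|A_\Phi||\chi|^2 .$$
When this and (13) are inserted in (12), the terms containing $\xi$ cancel by (11). Thus
$$E[\Psi]-E[\Phi]\ge K_\Phi[w,\chi]+\frac g2\|n_\Psi-n_\Phi\|^2 .$$
Part 4 of the Appendix proves $K_\Phi\ge c(\|\nabla w\|^2+\|\chi\|_*^2)$, which gives (10). Equality of the energies forces $\chi=0$ and $w$ constant with $|w|=1$.

It remains to show that both minority components are present. If $f_1\equiv0$, the SO energy vanishes. Comparison with $\sqrt{n_\Phi}\,e$ then forces $f_2\equiv0$, and (5) gives $f_0\equiv1$. This is not a solution when $V_0>0$.

If $f_2\equiv0$, Eq. (6) becomes $f_1'-f_1/r=-\sqrt2\lambda f_0f_1^2/\kappa$. A nonzero solution of this first-order equation has no zeros for $r>0$, and it obeys $(r/f_1)'=\sqrt2\lambda rf_0/\kappa$. So $|f_1|\ge c/r$ at large $r$, which contradicts exponential decay. ∎

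### C: Steady flow past a moving obstacle

In the frame of an obstacle with velocity $\mathbf v$, the conserved energy is $E-\mathbf v\cdot\mathbf P$, where $\mathbf P$ is the momentum. The phase of a steady flow decays slowly, so we separate its long-wavelength part, in the spirit of Ref. [16]:
$$\Psi=e^{i\varphi}(e+\eta),\qquad\mathbf P=\int\big[(n_\Psi-1)\nabla\varphi+\mathrm{Im}\,\eta^\dagger\nabla\eta\big].\tag{15}$$
The real function $\varphi$ is defined up to a constant, and $\nabla\varphi\in L^2$ has Fourier support in $q\le\Lambda$. The field $\eta$ lies in $H^1$, and $\mathrm{Im}\,\eta_0$ has Fourier support in $q\ge\Lambda$. These pairs form a Hilbert space $X$ with squared norm $\|\nabla\varphi\|^2+\|\eta\|_{H^1}^2$.

We call a steady flow *stable* if the second variation of $E-\mathbf v\cdot\mathbf P$ is coercive on $X$. Such a flow is a strict local minimum. It has no Bogoliubov mode of negative energy. It also has none of complex frequency, because the second variation is conserved and must vanish on such a mode.

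**Theorem 2.** *Under the assumptions of Theorem 1, there is $v_*>0$ such that $\Phi$ continues analytically to a stable steady flow for $|\mathbf v|<v_*$. On any fixed circle where $f_1\ne0$ (respectively $f_2\ne0$), the winding $-1$ (respectively $-2$) persists for small $|\mathbf v|$.*

*For any $p>\kappa^2$, any $R$ and any $v_1<v_L$, one can take $v_*=v_1$ if $V_0$ is small enough. No flow of the form (15) is stable for $|\mathbf v|>v_L$.*

*Proof.* Since $\nabla\varphi\in L^2\cap L^\infty$, both $E$ and $\mathbf P$ are continuous polynomials on $X$. The ground state is the point $(0,\Phi-e)$. Choose $\Lambda$ with $\Lambda\|\Phi-e\|<\frac12$.

A variation of $\Psi$ equals $e^{i\varphi}\xi$, with $\xi=i\dot\varphi(e+\eta)+\dot\eta$. Given $\xi\in H^1$, the support condition on $\dot\eta$ reads
$$\dot\varphi+\Pi(\dot\varphi\,\mathrm{Re}\,\eta_0)=\Pi\,\mathrm{Im}\,\xi_0,\tag{16}$$
where $\Pi$ projects on $q\le\Lambda$. Since $\|\dot\varphi\|_\infty\le\Lambda\|\dot\varphi\|$, this has a unique solution $\dot\varphi\in L^2$ whenever $\Lambda\|\eta\|<1$. All $H^1$ variations are thus available, and critical points in this region solve the GP equation in the moving frame.

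At $e$, with $V=0$, the second variation of $E$ is $Q[i\dot\varphi e+\dot\eta]$. It is coercive on $X$ by (2) and the disjoint Fourier supports. At any other point, the second variation differs from this by a compact form. Indeed, each extra term has a decaying coefficient and contains at most one factor $\nabla\dot\eta$.

At $\Phi$ the second variation is nonnegative. By (10) and Fatou's lemma, a null vector has $\xi=i\beta\Phi$ with $\beta$ a real constant. Then $\dot\varphi-\beta\in L^2$, and uniqueness in (16) gives $\dot\varphi=\beta$ and $\dot\eta=0$. A nonnegative form with trivial kernel that differs compactly from a coercive form is itself coercive.

The implicit function theorem now gives the branch, and coercivity persists along it for small $|\mathbf v|$. By elliptic regularity the flow tends to $\Phi$ locally uniformly as $\mathbf v\to0$, so the windings persist.

For weak obstacles, take $\Lambda=1$ and use (8). At $V_0=0$ the second variation at $e$ is at least $(1-v_1/v_L)Q$ for all $|\mathbf v|\le v_1$. The implicit function theorem in $V_0$ therefore applies uniformly in $\mathbf v$. At $\mathbf v=0$ its solution is $\Phi$, because $\Phi\to e$ in $H^1$ as $V_0\to0$.

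Finally, for $|\mathbf v|>v_L$ the uniform state has a negative direction. Translating this direction to infinity removes the compact correction, so no flow is stable. ∎

For the parameters of Fig. 8 of Ref. [8], $p=1.01\kappa^2$ and $\gamma=-0.05$, Eq. (9) gives $c_s\approx0.097$. The run at $v=0.2$ shown there is therefore supersonic and cannot be an energetically stable flow.

### D: Symmetry breaking near the polarization threshold

The constant $\varepsilon_2$ in Theorem 1 cannot in general be chosen uniformly as $p\downarrow\kappa^2$. Physically, the phase stiffness $1-\kappa^2/p$ vanishes there, and the obstacle can make a negative contribution to it.

**Theorem 3.** *There is $\kappa_0$ such that the following holds for every $\kappa\ge\kappa_0$, every $V_0>0$ and all sufficiently small $R$. There is $p_1>\kappa^2$ such that, for $\kappa^2<p<p_1$, the skyrmion-like solution near $e$ is a saddle point of $E$. No ground state is skyrmion-like, and the ground state is not unique up to a phase.*

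*Proof.* **The symmetric solution.** Let $\nu=\|V\|_{L^{6/5}}=V_0(\pi R^2)^{5/6}$. The operator $M+2gP_0:H^1\to H^{-1}$ is invertible, uniformly for $\kappa^2\le p\le\kappa^2+1$. For small $\nu$, the contraction principle gives a unique solution $\Phi=e+\delta$ of the form (4) in a fixed small $H^1$ ball. It is continuous in $p$, and by (7),
$$\hat\delta=-\frac{\hat V\zeta}{\epsilon+2g}+O(\nu^2),\tag{17}$$
where the error is measured in $H^1$. It suffices to find a negative direction at $p=\kappa^2$, since it stays negative for slightly larger $p$.

**A trial deformation.** Set $p=\kappa^2$. Let $\varphi=x\,\vartheta(\ln r/\ln D)$, where $\vartheta$ is smooth, equals $1$ below $1$ and vanishes above $2$. Then $\nabla\varphi$ and $\nabla\nabla\varphi$ are bounded as $D\to\infty$, and $\|\nabla\nabla\varphi\|^2=O(1/\ln D)$. For $\eta\in C_c^\infty$, consider
$$\Psi_t=U_t(\Phi+t\eta),\qquad U_t=\exp\Big[it\varphi-\frac{it}\kappa\mathbf F\cdot(\hat{\mathbf z}\times\nabla\varphi)\Big].$$
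The factor $U_t$ preserves $n$ and $|A|$, so it affects only $h$. Where $\varphi=x$, it transforms the single-particle operator into
$$U_t^\dagger hU_t=h+t\,jk_x+t^2\Big(\frac j2-\frac{k_xF_x}{2\kappa}\Big)+O(t^3).$$

Consider the coefficient of $t^2$ in $E[\Psi_t]$. By (2), the terms containing neither $\delta$ nor $\eta$ sum to $\|\nabla k_-\varphi\|^2/(4\kappa^2)$, which tends to zero. The other terms converge by dominated convergence, since $\delta$ decays exponentially. As $D\to\infty$ the coefficient therefore tends to
$$\mathcal S[\eta]=\Big\langle\delta,\Big(\frac j2-\frac{k_xF_x}{2\kappa}\Big)\delta\Big\rangle+2\,\mathrm{Re}\langle\eta,jk_x\delta\rangle+Q[\eta]+O(\nu)\|\eta\|_{H^1}^2 .$$
This is continuous on $H^1$, so it is enough to make it negative for some $\eta\in H^1$.

**The sign of $\mathcal S$.** Put $s=z/p$. Let $\Omega$ be the shell $1\le z\le s_0p$, with $s_0$ fixed below, and choose
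$$\hat\eta=\mathbf 1_\Omega\,q_x\,\frac{\zeta^\dagger j\zeta}{\epsilon}\,\frac{\hat V\zeta}{\epsilon+2g}.$$
Then $\|\eta\|_{H^1}=O(\nu)$. Also $\hat\eta_0$ is real and odd, so $\mathrm{Re}\,\eta_0=0$. Using (17) and averaging over the direction of $\mathbf q$, we get
$$\mathcal S=\int_0^\infty\frac{dz}{2\pi}\,\frac{\hat V^2}{(\epsilon+2g)^2}\,(B_+-\mathbf 1_\Omega B_-)+O(\nu^3).\tag{18}$$
With $b=2+s+2\lambda/p$ and $a=1+s-s/b$, Eq. (7) gives $\epsilon=ps^2(b-1)/(ab)$ and
$$B_+=\frac{\zeta^\dagger j\zeta}2-\frac{\zeta^\dagger\mathbf q\cdot\mathbf F\zeta}{4\kappa}=\frac s{a^2}\Big(1+\frac s2+\frac s{b^2}\Big),$$
$$B_-=\frac{z(\zeta^\dagger j\zeta)^2}\epsilon=\frac s{a^3}\Big(1+\frac{2s}{b^2}\Big)^2\frac b{b-1}.$$
Hence
$$B_+-B_-=-\frac s{1+2\lambda/p}+O(s^2).$$
For $\kappa\ge1$ we can fix an absolute constant $s_0$ such that $B_+-B_-\le-s/4$ for $s\le s_0$.

The rest of this estimate uses only absolute constants. We have $B_+\le C\min(s,1)$, and $\epsilon\ge cz$ for $s\ge s_0$. So the complement of $\Omega$ contributes at most $C\hat V(0)^2/p$ to (18).

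On $\Omega$ the integrand is nonpositive. For $\kappa\ge\max(2,1/s_0)$, the shell contains the range $1\le z\le\kappa$. There $\epsilon\le z^2/p\le1$, and $\hat V\ge\hat V(0)/2$ if $R$ is small. This range contributes at most $-c\hat V(0)^2$. Since $\hat V(0)=\pi R^2V_0$,
$$\mathcal S\le-(c-C/\kappa^2)\,V_0^2R^4+O(V_0^3R^5),$$
where the error may depend on $\kappa$. This is negative for large $\kappa$ and then small $R$. So $\Phi$ is a saddle point.

**The ground state.** A ground state has $E\le E[e]=\pi R^2V_0$. By part 5 of the Appendix, a skyrmion-like ground state would lie in the small $H^1$ ball, uniformly as $p\downarrow\kappa^2$. It would then equal the saddle point $\Phi$, which is impossible.

Finally, $E$ is invariant under the rotations $\Psi(r,\theta)\mapsto e^{ij\beta}\Psi(r,\theta+\beta)$ and the antiunitary reflection $\Psi(x,y)\mapsto(-1)^j\bar\Psi(x,-y)$. A ground state unique up to a phase would be invariant up to a phase under both. The rotations give $\Psi_0\propto e^{i\ell\theta}$, and finite energy forces $\ell=0$. The reflection then makes the profiles in (4) real, a case just excluded. ∎

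## IV. SUMMARY

The skyrmion-like state observed in Ref. [8] is the unique ground state when the ZF dominates the SO coupling, uniformly in the radius and height of a tall obstacle. The same holds at every field above the threshold if the obstacle is sufficiently narrow or weak. The state continues to a stable flow, whose velocity range approaches the Landau limit for weak obstacles. For strong coupling and a narrow obstacle, it gives way to a symmetry-broken ground state just above the threshold.

We have not evaluated the constants $\varepsilon_1$, $\varepsilon_2$, $\kappa_0$ and $p_1$, and the symmetry-broken window may be very narrow. The theorems therefore do not decide the particular point $\kappa=0.8$, $p=1.01\kappa^2$, $R=0.4$ simulated in Ref. [8]. Theorem 1 applies once any one of these three parameters is moved far enough, by raising $p$ or by lowering $\kappa$ or $R$. In-plane fields are not treated here.

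## APPENDIX

In parts 1–4, the constants $c,C>0$ depend only on $p_0$ in case (a), and only on $\kappa,p,R_0$ in case (b). We split the plane into the inner disk $I=\{r<R_1/2\}$ and its complement $O$.

### 1. The reference profile

In case (b) set $u=1$. In case (a), let $u>0$ be a radial solution of $Lu=0$, where $L=-\frac12\nabla^2+V+g(u^2-1)$. Such a solution exists between the subsolution $\tanh[\sqrt g(r-R)_+]$ and the supersolution $\min\{1,I_0(\sqrt2r)/I_0(\sqrt2R)\}$, with $I_0$ the modified Bessel function. In both cases,
$$u\ge c\ \text{ for }r\ge R_1,\qquad\sup_Iu\le\frac C{R_1},\qquad\int_0^{R_1}u^2dr+\int_{R_1}^\infty(1-u)\,dr\le C.\tag{A1}$$

In case (a), testing $Lu=0$ with $u$ and with $u|\psi|^2$ gives
$$\tfrac12\|\nabla u\|^2\le\int u^2(1-u^2),\qquad\tfrac12\|\psi\nabla u\|^2\le\|\psi\nabla u\|\|\nabla\psi\|+\|\psi\|^2.$$
Hence
$$\|\nabla u\|^2\le CR_1,\qquad\|\psi\nabla u\|\le C\|\psi\|_{H^1}.\tag{A2}$$
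Comparing $\psi$ at the radii $r$ and $r+\frac14$ gives
$$\int_{R<r<R_1}|\psi|^2\le2\int_{r>R_1}|\psi|^2+\tfrac18\|\nabla\psi\|^2.$$
Since $V_0-g\ge1$, we obtain
$$\langle\psi,L\psi\rangle=\tfrac12\int u^2|\nabla(\psi/u)|^2\ge\max\Big\{0,\ \tfrac14\|\psi\|_{H^1}^2-6\int_{r>R_1}|\psi|^2\Big\}.\tag{A3}$$
Convex combinations of the two lower bounds yield
$$L+2gu^2\ge c(1-\nabla^2),\qquad L+p\ge c(1+p-\nabla^2).\tag{A4}$$

### 2. Construction of $\Phi$

Every $\psi\in H^1$ satisfies
$$r\int|\psi(r,\theta)|^2d\theta\le2\|\psi\|\|\nabla\psi\|\le\|\psi\|_{H^1}^2.$$
For $\delta$ of the form (4) and any radial $T\ge0$, it follows that
$$\sup_O|\delta|\le\frac{C\|\delta\|_*}{\sqrt{R_1}},\qquad\int_OT|\psi|^2\le\frac C{R_1}\|\psi\|_{H^1}^2\int_OT.\tag{A5}$$
On $I$ we use (A1) and $H^1\subset L^4$. Together these give
$$\int u|\delta||\psi|^2\le CR_1^{-1/2}\|\delta\|_*\|\psi\|_{H^1}^2.\tag{A6}$$

Minimize $E[ue+\delta]$ over $\delta$ of the form (4) in the ball $\|\delta\|_*\le\rho\sqrt{R_1}$, where $\rho$ is a small constant. A minimizer exists by weak lower semicontinuity. In the expansion in $\delta$, the quartic terms are nonnegative. The cubic terms are at most $C\rho\|\delta\|_*^2$ in modulus, by (A6).

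In case (a), put $\sigma=\kappa/\sqrt p$. The linear term is $\sqrt2\kappa\,\mathrm{Re}\int\bar\delta_1k_-u$. The quadratic term is at least $\langle\delta,(L+pj)\delta\rangle+2g\|u\delta_0\|^2-C\sigma\|\delta\|_*^2$. By (A2) and (A4),
$$E[ue+\delta]-E[ue]\ge c\|\delta\|_*^2-C\sigma\sqrt{R_1}\|\delta\|_* .$$

In case (b), Eq. (2) and $V\ge0$ give $E[e+\delta]\ge c\|\delta\|_*^2$ on the ball. The state $e$ has energy at most $CV_0$. For small $R$, the state $\min\{1,\ln_+(r/R)/\ln(1/R)\}\,e$ lies in the ball and has energy at most $C/|\ln R|$, whatever $V_0$ is. Let $\sigma^2$ be the smaller available bound.

In both cases $\sigma$ is as small as we wish, and the minimizer obeys
$$\|\delta\|_*\le C\sigma\sqrt{R_1},\qquad\sup_O|\delta|\le C\sigma.\tag{A7}$$
It is interior to the ball, so $\Phi=ue+\delta$ solves the radial equations and hence the GP equation. By (A1), $f_0\ge c$ for $r\ge R_1$.

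### 3. The stream function

The current is azimuthal, with
$$J_\theta=-(f_1^2+2f_2^2)/r-\sqrt2\kappa f_1(f_0+f_2).$$
Let $S(r)=\int_r^\infty J_\theta\,dr'$. We claim that
$$\sup_O|S|\le C\sigma,\qquad\int_I|S|\le C\sigma R_1^2.\tag{A8}$$

By (A7) and $\kappa^2<p$, both $\delta$ and $\kappa\delta_\perp$ are $O(\sigma)$ in $L^2((R_1/2,\infty),dr)$. The terms of $J_\theta$ quadratic in $\delta$ thus contribute $O(\sigma^2)$ to $S$ on $O$. It remains to bound $\kappa\int_r^\infty uf_1\,dr'$.

Let $\omega$ be a smooth step rising from $0$ to $1$ on the unit interval that starts at $\max(r,R_1)$. By (A1) and the Cauchy–Schwarz inequality, replacing $u$ by $\omega$ costs $O(\sigma)$. Multiply (5) by $\omega$ and integrate the derivative terms by parts, writing $f_0'=(f_0-1)'$. On the support of $\omega$ we have $V=0$, and $W+\lambda\alpha$ is bounded in $L^2(dr)$. Therefore
$$\kappa\Big|\int\omega f_1\,dr\Big|\le\frac{C\kappa}p\big[\sigma+\kappa\sigma+\kappa\sup(1-u)\big]\le C\sigma .$$
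The last step uses $\kappa^2/p=\sigma^2$ in case (a) and $u=1$ in case (b). This proves the first bound.

For the second, $\int_I|S|\le|I||S(R_1/2)|+\pi\int_0^{R_1/2}r^2|J_\theta|\,dr$. By (A1) and (A7), the last integral is at most
$$C\big[\|\delta\|^2+R_1\|\delta\|_*(\|u\|_{L^2(I)}+\|\delta\|)\big]\le C\sigma R_1^2.$$

### 4. Positivity of $K_\Phi$

Let $N^2=\|\nabla w\|^2+\|\chi\|_*^2$. Inversion in the circle $r=R_1$ preserves the Dirichlet integral, and the harmonic extension minimizes it. With the mean value property, this gives
$$\|\nabla w\|^2\le2\int_{r>R_1}|\nabla w|^2,\qquad\sup_I|\nabla w|\le\frac C{R_1}\|\nabla w\|.\tag{A9}$$

Let $K_{ue}$ denote (14) with $\Phi$ replaced by $ue$, also inside $W$ and $\mathbf J$. We first show that $K_{ue}\ge cN^2$.

In case (b), $K_{ue}=h[we+\chi]+\int V|\chi|^2$. By (2) this controls $\|\chi_\perp\|_*$ and $\|\nabla(w+\chi_0)\|$. Since $\chi_0=0$ for $r\ge R_1$, Eq. (A9) then controls $\|\nabla w\|$. Poincaré's inequality controls $\|\chi_0\|_{H^1}$.

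In case (a), the terms containing $\kappa$ are $O(\sigma)N^2$. The remaining terms in $\chi_\perp$ are coercive by (A4). The rest is
$$\tfrac12\|u\nabla w\|^2+\mathrm{Re}\int\nabla w\cdot(u\nabla\bar\chi_0-\bar\chi_0\nabla u)+\langle\chi_0,L\chi_0\rangle=\tfrac12\int u^2\Big|\nabla\Big(w+\frac{\chi_0}u\Big)\Big|^2.$$
The right side is at least $c\|\nabla w\|^2$, by (A1) and (A9). The left side is at least $\frac18\|\chi_0\|_{H^1}^2-C\|\nabla w\|^2$, by (A2) and (A3). A convex combination gives the claim.

The difference $K_\Phi-K_{ue}$ has three kinds of terms.

*Terms quadratic in $w$.* Integration by parts gives $|\int\mathbf J\cdot\mathrm{Im}(\bar w\nabla w)|\le\int|S||\nabla w|^2$. By (A1) and (A7), $n_\Phi-u^2$ obeys the same two bounds (A8) as $S$. With (A9), these terms are $O(\sigma)N^2$.

*Mixed terms.* The matrices $F_x$ and $F_y$ have no diagonal entries, so the integrand is at most
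$$C|\nabla w|\big[(|\nabla\chi|+\kappa|\chi_\perp|)|\delta|+|\chi|(|\nabla\delta|+\kappa|\delta_\perp|)\big].$$
On $O$, use (A7) and (A5) with $T=|\nabla\delta|^2+\kappa^2|\delta_\perp|^2$. On $I$, use (A7) and (A9). Both parts are $O(\sigma)N^2$.

*Terms quadratic in $\chi$.* We have $|A_\Phi|\le2u|\delta|+|\delta|^2$. Since $\lambda\le g$ and $g+\lambda=1$,
$$g(n_\Phi-u^2)-\lambda|A_\Phi|\ge-2u|\delta|.$$
By (A6) and (A7), these terms are at least $-C\sigma N^2$.

Thus $K_\Phi\ge(c-C\sigma)N^2$, which completes the proof of Theorem 1.

### 5. Skyrmion-like states of small energy

Fix $\kappa$. We show that a state (4) of small energy $E$ satisfies $\|\Psi-e\|_{H^1}\le C\sqrt E$ after a choice of overall sign, uniformly for $\kappa^2<p\le\kappa^2+1$.

By (1) and (2), the norms $\|\Psi_2\|_{H^1}$, $\|\nabla\Psi_1\|$, $\|f_0'-\sqrt2\kappa f_1\|$ and $\|n_\Psi-1\|$ are all $O(\sqrt E)$. The nonzero windings give
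$$\sup f_i^2\le\int(f_i'^2+f_i^2/r^2)\,r\,dr\le CE,\qquad i=1,2.$$
So $f_0'$ is $O(\sqrt E)$ in $L^2$ of the unit disk, and in $L^2(dr)$ of every unit interval outside it. Since $n_\Psi-1$ is small, $f_0$ stays near one of $\pm1$ for $r\ge1$, and we choose $+1$.

Use Poincaré's inequality in the unit disk and $|f_0-1|\le|n_\Psi-1|+f_1^2+f_2^2$ outside it. This gives $\|f_0-1\|\le C\sqrt E(1+\|f_1\|)$. Integrating $\int f_1f_0'$ by parts, we find
$$\sqrt2\kappa\|f_1\|^2\le C\sqrt E\|f_1\|+\|f_1'+f_1/r\|\,\|f_0-1\|\le C\sqrt E\|f_1\|+CE.$$
Hence $\|f_1\|\le C\sqrt E$, and the claim follows.
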